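# Long-range superlattice order of dipolar excitons in the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dipolar particles in a square array of deep, narrow wells form a face-centred superlattice solid at filling 3/2, at large mass and low temperature. The order extends over arbitrarily large distances, although the excess particles are trapped by repulsion alone. Positions are continuous and the $1/r^3$ interaction is not truncated. The same method shows that a triangular lattice of arbitrarily small depth pins a quantum Wigner crystal at filling 1/3.

**Introduction** Long-range repulsion can force particles in a periodic potential to adopt a larger period. For dipolar bosons, such solids have been obtained numerically in lattice models [1,2] and observed with atoms [3] and excitons [4,5]. Symmetry breaking has been proved in many quantum lattice models [6–8]. For quantum particles in the continuum, the crystallisation proofs we know of concern one dimension [9,10].

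Lagoin, Baldwin, Pfeiffer and Dubin [11] reported an exciton solid of a different kind, extending over 36 sites of a square lattice at filling 3/2. One exciton occupies each well, and the others form a checkerboard in the potential created by the first set. The authors relate this state to Wigner crystals. Interstitial patterns also occur in classical simulations of pinned vortices [12], and dipolar bosons on two imposed, interleaved lattices have been studied numerically [13]. In [11], however, the particles themselves create the second lattice, so a Hubbard model presupposes part of the effect. Whether the pattern is an equilibrium phase of the infinite system remained open.

This Letter proves that it is, for deep, narrow wells and in the semiclassical regime. We first find the classical ground states among all configurations. We then show that their order survives quantum and thermal fluctuations, with errors that are exponentially small and independent of the system size. Finally we treat a triangular potential, where the interaction energy may exceed the depth by any factor. Complete proofs are in the Supplementary Information.

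**Continuum model** Lengths are measured in lattice periods $a_0$, and energies and temperatures in units of the repulsion $V$ at distance $a_0$. For a configuration $X=\{\mathbf r_i\}$ in the plane,

$$H=-\varepsilon^2\sum_i\Delta_i+U(X),\qquad U(X)=\sum_i\big[W(\mathbf r_i)-\mu\big]+\sum_{i<j}|\mathbf r_i-\mathbf r_j|^{-3}.$$

Here $\varepsilon^2=\hbar^2/(2ma_0^2V)$, and $W$ is periodic and Lipschitz. The particles have a hard core of any fixed diameter $0<r_c\le1/5$. They may be bosons or fermions with finitely many internal states.

We consider two families of patterns $X^\sigma$, called *phases*. Within a family they are lattice translates of one another.

- On the square lattice, a phase consists of $\mathbb Z^2$ and one of the two checkerboards of plaquette centres.
- On the triangular lattice, a phase is one of the three $\sqrt3\times\sqrt3$ sublattices.

Divide the plane into *tiles* of $P\times P$ unit cells, with $P=2$ and $P=3$ respectively. Place the cell edges at distance at least $1/4$ from all sites of all phases. Tiles are indexed by $x\in\mathbb Z^2$, and each has eight neighbours.

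The *window* of $x$ is the union of $x$ and its neighbours. Let $Z_x^\sigma$ be the sites of $X^\sigma$ in the window, and $O_x$ the points at distance at least $1/4$ from the window. Fix a resolution $0<\eta\le r_c/3$, and let $d_x(X)$ be the smaller of $\eta$ and

$$\min_\sigma\ \max\Big\{\max_{p\in Z_x^\sigma}\operatorname{dist}(p,X),\ \max_{\mathbf r\in X}\operatorname{dist}(\mathbf r,Z_x^\sigma\cup O_x)\Big\}.$$

A tile is *good* if $d_x<\eta$, and *bad* otherwise. The window of a good tile contains one particle within $d_x$ of each site of one phase, and no other particle. Neighbouring good tiles therefore have the same phase.

The *Peierls condition* requires a constant $c_0>0$ such that

$$U(Y)-U(X^\sigma)\ge c_0\sum_x d_x(Y)^2\tag{P}$$

for every hard-core configuration $Y$ that differs from a phase $X^\sigma$ in finitely many points. If (P) holds for $\eta=r_c/3$, it holds for all smaller $\eta$.

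**Lattice induced by repulsion** We model the square gate pattern by

$$W(\mathbf r)=-W_0\sum_{m\in\mathbb Z^2}w\big((\mathbf r-m)/\rho\big).$$

The profile $w$ is Lipschitz and vanishes outside the unit disc. Inside it, $w(0)=1$ and $0\le w(z)\le1-b|z|^2$ for some $b>0$. Thus $W$ is flat and maximal around the plaquette centres. Write $\zeta_s=\sum_{h\in\mathbb Z^2\setminus0}|h|^{-s}$.

**Theorem 1.** *There is $W_*=W_*(r_c)$ such that, for $W_0\ge W_*$ and sufficiently small $\rho$, the two face-centred phases satisfy (P) for all $\mu$ in an open interval around $\mu_0=(2\sqrt2-\tfrac12)\zeta_3\simeq21.03$.*

No small parameter controls the excess particles, since their confinement and their mutual repulsion both scale with $V$. The proof compares the cost of a checkerboard defect with the energy regained when nearby particles relax, and shows that the cost is larger.

**Superlattice order in the infinite system** Let $\Lambda$ be a box of $L\times L$ tiles with hard walls. Outside it, freeze the particles in the phase $X^1$. Probabilities refer to the particle positions in the grand-canonical state $e^{-H/T}/Z$ in $\Lambda$. The case $T=0$ is defined as a limit.

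**Theorem 2.** *Assume (P). There are $\delta,c,C>0$ such that, for $\varepsilon\le\delta$ and $0\le T\le\delta/\log(1/\varepsilon)$, for every $L$ and every tile $x$,*

$$\operatorname{Prob}\big(x\text{ is not good with phase }1\big)\le p_0:=C\exp\!\Big(-\frac{c}{\max(\varepsilon,T)}\Big).$$

Theorems 1 and 2 together establish the superlattice solid, in three respects.

- *Long-range order.* Let $m_x=\pm1$ on good tiles of the two phases, and $m_x=0$ on bad tiles. Then $\langle m_xm_y\rangle\ge1-4p_0$ at all distances.
- *Broken symmetry.* The boundary selects the sign of $\langle m_x\rangle$ however far away it is.
- *Suppressed number fluctuations.* The filling is $3/2+O(p_0)$ throughout an interval of $\mu$. In any fixed block of tiles, such as 36 sites, the ratio of number variance to mean is $O(p_0)$.

The proof locates a cluster of defects by repeated use of the IMS localisation formula [14]. It then erases the cluster by translating the enclosed domains, as Dobrushin did for classical lattice gases [15]. Because the domains are translated, the dipolar tail enters through its gradient, which decays as $r^{-4}$. An Agmon-type estimate [14] turns the energy gain into a probability bound. Exponential localisation also underlies the lattice arguments of [6,8].

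**Wigner crystal in a shallow lattice** Now let $W=W_0\,\omega$ be periodic under the triangular lattice $\mathbb L$. Assume that $\omega$ is Lipschitz, vanishes on $\mathbb L$, and satisfies $\omega\ge b\operatorname{dist}(\cdot,\mathbb L)^2$. The usual three-beam sinusoidal potential is an example.

**Theorem 3.** *For every $W_0>0$, the three $\sqrt3\times\sqrt3$ phases satisfy (P) on an open interval of $\mu$. Theorem 2 therefore applies to them.*

Each particle in this crystal feels a repulsion of about $2.12\,V$, while the lattice depth is as small as we wish. The geometry and filling are those of the moiré exciton crystal of [5]. Only this theorem uses the recent proof of universal optimality of the triangular lattice [16], which is at present a preprint.

**Conclusions** The pattern seen across 36 sites in [11] is a thermodynamic phase of the continuum Hamiltonian. For triangular potentials, quantum crystalline order holds throughout the Wigner regime of shallow lattices, provided the mass is large and the temperature low.

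These results have limits. We have not estimated $W_*$, $\rho$ or $\delta$, so we make no claim about the device of [11], where $W_0\simeq8$ and $T\simeq1$. In the square geometry we have not reached depths below the interaction energy. We bound the variation of the filling by an exponentially small quantity, but do not prove a charge gap.

---

# Supplementary Information

Throughout, $v(\mathbf r)=|\mathbf r|^{-3}$ with $v(0)=0$, and $M$ bounds the number of particles in a tile. Constants $c,C>0$ never depend on $\varepsilon$, $T$, $L$ or the configuration.

Two observations are used for both geometries.

1. Condition (P) survives a small change of $\mu$, at the price of halving $c_0$. Indeed, all good tiles hold the same number of particles, so $Y$ and $X^\sigma$ differ in particle number by at most $M\eta^{-2}\sum_xd_x^2$.
2. A move that affects a bounded number of tiles changes $\sum_xd_x^2$ by at most $C$. It therefore suffices to prove (P) after finitely many such moves, provided each lowers $U$ by at least $0.1$.

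## Excess excitons in the square geometry

We prove Theorem 1 at $\mu=\mu_0$. We use the standard lattice sums [17] $\zeta_3=9.0336$, $\zeta_4=6.0268$ and $\zeta_5=5.0903$, and the identity

$$\sum_{h\ne0}(-1)^{h_1+h_2}|h|^{-s}=-(1-2^{1-s/2})\zeta_s .$$

**The potential in a plaquette.** Let $\Phi(\mathbf r)=\sum_{m\in\mathbb Z^2}v(\mathbf r-m)$. At a plaquette centre $p$ it equals $(2\sqrt2-1)\zeta_3=\mu_0-\zeta_3/2$. For $u\in[-\frac12,\frac12]^2$, put $g(u)=\Phi(p+u)-\Phi(p)$ and $t=|u|^2$. We claim that

$$g(u)\ge t\,(50.9-105\,t)\quad(t\le0.12),\qquad g(u)\ge4.70\quad(t\ge0.12).\tag{1}$$

Group the wells into quadruples $p\pm c$, $p\pm c^\perp$. Set $s=|c|^2+t$ and $\psi(y)=(s+\sqrt y)^{-3/2}+(s-\sqrt y)^{-3/2}$. A quadruple contributes $\psi(4(c\cdot u)^2)+\psi(4(c^\perp\cdot u)^2)$. The power series of $\psi$ has positive coefficients, so by convexity this is at least $2\psi(2|c|^2t)$.

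If $|c|^2\ge5/2$, put $x=t/|c|^2\le1/5$. The first two terms of the series give

$$2\psi(2|c|^2t)\ge4|c|^{-3}(1+x)^{-3/2}\Big[1+\frac{15x}{4(1+x)^2}\Big]\ge4|c|^{-3}.$$

These quadruples thus contribute non-negatively to $g$. For the four corners, $s=\frac12+t$ and $s^2-t=\frac14(1+4t^2)$, so

$$(s^2-t)^3\psi(t)^2=2s^3+6st+2(s^2-t)^{3/2}\ge\tfrac12(1+9t+21t^2)\ge\tfrac12(1+\tfrac92t)^2 .$$

Hence $g\ge8\sqrt2\,[B(t)-1]$, where $B(t)=(1+\frac92t)(1+4t^2)^{-3/2}$.

The first bound in (1) follows from $(1+4t^2)^{-3/2}\ge1-6t^2$. The function $B$ first increases and then decreases, and it exceeds $1.4157$ at both $t=0.12$ and $t=0.35$. This gives the second bound for $t\le0.35$. For larger $t$, the nearest corner is at squared distance $\frac12+t-|u_1|-|u_2|\le\frac12-t\le0.15$. That corner alone gives $g\ge0.15^{-3/2}-8\sqrt2>5$.

**Removing gross defects.** Take $\rho<r_c/2$, so that a well holds at most one particle. If a well is empty, remove the particles within $r_c$ of its centre and put one at the centre. By the hard core, this changes $U$ by at most $C(r_c)-W_0$. With $W_*=C(r_c)+1$, we may assume that every well holds a particle, at $m+\xi_m$ with $|\xi_m|\le\rho$.

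Removing any other particle, at $p+u$, lowers $U$ by at least $g(u)-\zeta_3/2-C\rho$. By (1), this exceeds $0.1$ if $|u|^2\ge0.12$ and $\rho$ is small.

Suppose two of the remaining excess particles share a plaquette, at distance $d$. One of them has $|u|\ge d/2$. Removing it gains at least $9.5d^2+d^{-3}-\zeta_3/2-C\rho>2$.

We are left with plaquette occupations $n_p\in\{0,1\}$ and displacements $|u_p|^2\le0.12$. Set $u_p=0$ on empty plaquettes. Let $n^0$ be the reference checkerboard and $\delta n=n-n^0$. With $z_j=1+\cos k_j$ and normalised integrals over the Brillouin zone, the number of bonds that violate checkerboard order is

$$\mathcal D=\sum_{\langle pq\rangle}(n_p+n_q-1)^2=2\int(z_1+z_2)\,|\widehat{\delta n}|^2 .$$

**Cost of a defect.** Let $\hat v_s(k)=\sum_{h\ne0}|h|^{-s}e^{ik\cdot h}$. By Jacobi's triple product, with $q=e^{-\lambda}$ and $z=1+\cos k$,

$$\sum_{h\in\mathbb Z}e^{-\lambda h^2+ikh}=\vartheta_\lambda(z):=\prod_{j\ge1}(1-q^{2j})\big[(1-q^{2j-1})^2+2q^{2j-1}z\big].$$

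Consequently

$$\hat v_s=\Gamma(s/2)^{-1}\int_0^\infty\lambda^{s/2-1}\big[\vartheta_\lambda(z_1)\vartheta_\lambda(z_2)-1\big]\,d\lambda$$

is a power series in $(z_1,z_2)$ whose non-constant coefficients are non-negative. In particular, it is smallest at $k=(\pi,\pi)$. Keeping only the linear terms gives

$$\hat v_3(k)-\hat v_3(\pi,\pi)\ge\alpha(z_1+z_2),\qquad \alpha=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-\vartheta_\lambda(0)^2}{\sqrt\lambda}\,d\lambda .$$

To obtain $\alpha$, we used $\vartheta_\lambda'(0)=\partial_\lambda\vartheta_\lambda(0)$ and integrated by parts. It is half the Madelung constant $1.6155$ of the square lattice [17].

Let $Q$ be the energy difference when all displacements vanish. We use $v*(n^0-\frac12)=\hat v_3(\pi,\pi)(n^0-\frac12)$ and $\delta n_p(n_p^0-\frac12)=-\frac12\delta n_p^2$. These give the Luttinger–Tisza form [18]

$$Q=\tfrac12\int\big[\hat v_3(k)-\hat v_3(\pi,\pi)\big]|\widehat{\delta n}|^2\ \ge\ \tfrac\alpha4\,\mathcal D\ \ge\ 0.2019\,\mathcal D.\tag{2}$$

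**Forces created by a defect.** Put $f_p=\sum_qn_q\nabla v(p-q)$. We need two bounds:

$$|f_p|\le6.4,\qquad\sum_p|f_p|^2\le27.5\,\mathcal D.\tag{3}$$

For a unit vector $e$, we have $e\cdot f_p\le\frac32\sum_h|e\cdot h||h|^{-5}$. Pairing $h$ with $h^\perp$ bounds this by $3\zeta_4/(2\sqrt2)<6.4$.

By inversion symmetry the checkerboard exerts no force, so $f=\nabla v*\delta n$. The Fourier symbol of the first component has modulus $|\sin k_1|\,\mathcal A(z_1,z_2)$, where $\mathcal A=3\partial_{z_1}\hat v_5$. The second component is obtained by exchanging the variables.

The function $\mathcal A$ has non-negative Taylor coefficients, so it is convex in each variable. Its corner values are $\mathcal A(0,0)=\frac32(1-2^{-1/2})\zeta_3<4$, $\mathcal A(2,2)=\frac32\zeta_3<13.6$, and

$$\mathcal A(2,0)=3\sum_{h\ne0}\frac{(-1)^{h_2}h_1^2}{|h|^5}=8\pi^2\sum_{j\ge1}\ \sum_{l\ge1\text{ odd}}l^2K_2(\pi jl)\simeq4.16<4.2,$$

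$$\mathcal A(0,2)=-3\sum_{h\ne0}\frac{(-1)^{h_1}h_1^2}{|h|^5}=\frac{2\pi^2}3+32\pi^2\sum_{j,l\ge1}(-1)^{j+1}l^2K_2(2\pi jl)\simeq6.97<7 .$$

The Bessel series come from Poisson summation in $h_2$. They converge exponentially, with $K_2(\pi)=0.05110$, $K_2(2\pi)=0.00123$ and $K_2(3\pi)=0.00004$. Convexity now gives

$$\mathcal A\le4+0.1z_1+1.5z_2+1.6z_1z_2\quad\text{on }[0,2]^2 .$$

Write $z_{1,2}=s\pm d$, $F=4+1.6s+1.6z_1z_2$ and $y=2s-s^2-d^2\le1$. Since $\sin^2k_j=z_j(2-z_j)$, the squared modulus of the vector symbol is at most

$$2s(2-s)F^2+2d^2\big[1.96\,y-F\big(F-5.6(s-1)\big)\big].$$

The square bracket is negative, because $F\ge4$ and $F-5.6(s-1)\ge9.6-4s\ge1.6$. Also $F\le4+1.6s+1.6s^2$. On $[0,2]$, the function $(2-s)(4+1.6s+1.6s^2)^2$ is largest at $s=(1+\sqrt{2.2})/2$, where it is below $55$. The squared modulus is therefore at most $55(z_1+z_2)$, and Parseval's identity gives (3).

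**Relaxation.** Convexity in the squared distance gives

$$v(h+u)\ge v(h)+\nabla v(h)\cdot u-\tfrac32|h|^{-5}|u|^2 .$$

Apply this to every pair of excess particles. The quadratic terms are controlled by

$$\tfrac32\sum_{p<q}\frac{|u_p-u_q|^2}{|p-q|^5}\le\tfrac32\big[\hat v_5(0)-\hat v_5(\pi,\pi)\big]\sum_p|u_p|^2\le12.6\sum_p|u_p|^2 .$$

Let $Y_0$ be $Y$ with all $\xi_m$ set to zero. By (1),

$$U(Y_0)-U(X^\sigma)\ge Q+\sum_p\big[\phi(|u_p|)-|f_p||u_p|\big],\qquad\phi(r)=38.3r^2-105r^4 .$$

For $0\le f\le6.4$ and $r^2\le0.12$, we have $\phi(r)-fr\ge0.2r^2-f^2/144$. There are two cases.

- If $r\le0.14$, then $\phi\ge36.2r^2$, and we complete the square.
- If $r\ge0.14$, then $fr-f^2/144\le6.4r-0.284$. The function $\phi(r)-6.4r+0.284$ exceeds $0.09$ at $r=0.14$ and increases on $[0.14,0.35]$.

Since $27.5/144<0.191$, (2) and (3) yield

$$U(Y_0)-U(X^\sigma)\ge0.01\,\mathcal D+0.2\sum_p|u_p|^2.\tag{4}$$

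**Displacements in the wells.** Taylor's formula gives

$$U(Y)\ge U(Y_0)+\sum_mF_m\cdot\xi_m+(bW_0\rho^{-2}-C)\sum_m|\xi_m|^2,\qquad F_m=\sum_pn_p\nabla v(m-p-u_p).$$

At $u=0$, $F$ is the convolution of $\delta n$ with a kernel of finite first moment, so its symbol is Lipschitz. The symbol vanishes at $(\pi,\pi)$, because both checkerboards are inversion-symmetric about every well. Hence $\sum|F_m|^2\le C(\mathcal D+\sum|u_p|^2)$. For small $\rho$, completing the square in $\xi$ and using (4) gives

$$U(Y)-U(X^\sigma)\ge c\Big(\mathcal D+\sum|u_p|^2+\sum|\xi_m|^2\Big).$$

If no violated bond lies near a tile $x$, then $d_x$ is at most the largest displacement near $x$. The right side therefore dominates $c_0\sum_xd_x^2$. ∎

## Erasing a cluster of defects

Distances between tiles are taken in the maximum norm, and connectivity refers to the eight neighbours. We use one topological fact [19]. If $S$ is finite and connected, and $D$ is a component of its complement, then the tiles of $D$ adjacent to $S$ form a connected set.

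Fix a large integer $n$ and put

$$R=4n^3,\qquad\ell=n^2,\qquad t_j=2n^3+2jn^2\quad(0\le j<n).$$

Constants in this section do not depend on $n$. Let $\Gamma$ be a finite set of tiles that is connected by steps of length at most $R$. Let $S_t$ be the set of tiles within distance $t$ of $\Gamma$, and $E_t=\sum_{x\in S_t}d_x(X)^2$. Assume that $X$ equals $X^1$ outside $\Lambda$ and that all tiles of $S_R\setminus\Gamma$ are good.

**Construction.** Fix $t=t_j$. The set $S=S_t$ is connected, because $t\ge R/2$. Give each tile $x\notin\Gamma$ a label $\sigma(x)$ as follows.

- In $S\setminus\Gamma$, the label is the phase of $x$.
- In a component of the complement of $S$, it is the common phase of the tiles of that component adjacent to $S$.

Neighbouring tiles outside $\Gamma$ have equal labels. On $S_R\setminus\Gamma$ the label is the true phase, as one sees along a shortest path towards $\Gamma$. Let $\sigma_\infty$ be the label of the unbounded component.

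Write $X^\sigma=X^1+\mathbf a_\sigma$, where $\mathbf a_\sigma$ has lattice coordinates in $\{0,\dots,P-1\}$. Define $X'$ in three steps:

1. Delete the particles in $S$.
2. Translate each component of label $\sigma$, with its particles, by $\mathbf a_{\sigma_\infty}-\mathbf a_\sigma$.
3. Fill the uncovered region with the sites of $X^{\sigma_\infty}$.

Different components are at least one tile apart, so they remain at least one unit cell apart. The uncovered region has the same area as $S$. Its sites lie at distance at least $1/4$ from the translated components. In particular, $X'$ respects the hard core.

The frozen exterior is also preserved. If $S\subset\Lambda$, the exterior lies in the unbounded component, which does not move. Otherwise, every component that meets the exterior contains an exterior tile adjacent to $S$. That tile has phase 1, so the component has label $1=\sigma_\infty$. In both cases, the components that move and their neighbouring tiles lie in $\Lambda$, and $X'=X^1$ outside $\Lambda$.

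**Lemma.** *Under (P), $U(X)-U(X')\ge G_j(X)$, where*

$$G_j=\tfrac{c_0}2E_{t_j-\ell}-C_1\big(E_{t_j+\ell}-E_{t_j-\ell}\big)-C|\Gamma|/n^2 .$$

*Moreover, a fixed convex combination $\bar G$ of the $G_j$ satisfies*

$$\bar G\ge\tfrac{c_0}4\sum_{x\in\Gamma}d_x^2-\theta_n|\Gamma|,\qquad\theta_n\to0\text{ as }n\to\infty.\tag{5}$$

*Proof.* Regard configurations as counting measures. A subscript denotes restriction to a tile, and $\langle\cdot,\cdot\rangle$ is the bilinear form with kernel $v$.

Let $Y$ equal $X$ in $S$ and $X^{\sigma(y)}$ in each tile $y\notin S$. Put $\delta_y=X_y-X_y^{\sigma(y)}$, and let $\delta'_y$ be its translate under step 2. We may assume that only finitely many $\delta_y$ are non-zero: replace $X$ by $X^{\sigma_\infty}$ outside a large square, and let the square grow.

We have $X=Y+\sum\delta_y$ and $X'=X^{\sigma_\infty}+\sum\delta'_y$. Expanding $U$ and using the periodicity of $W$ gives

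$$U(X)-U(X')=U(Y)-U(X^{\sigma_\infty})+\sum_{y\notin S}\langle Y-X^{\sigma(y)},\delta_y\rangle+\tfrac12\sum_{y,y'\notin S}\big[\langle\delta_y,\delta_{y'}\rangle-\langle\delta'_y,\delta'_{y'}\rangle\big].$$

By (P), the first difference is at least $c_0E_{t-2}$, since $d_x$ depends only on tiles within distance 2 of $x$.

Next we show that

$$\sum_{y\notin S}\ \sum_{x\notin\Gamma,\ \sigma(x)\ne\sigma(y)}|x-y|^{-4}\le C|\Gamma|/R.\tag{6}$$

Every path between tiles with different labels meets $\Gamma$, so $h=x-y$ satisfies $|h|>R/2$. For each $h$, fix a shortest path from $0$ to $h$. At most $(|h|+1)|\Gamma|$ of its translates meet $\Gamma$. Summing $(|h|+1)|h|^{-4}$ over $|h|>R/2$ gives (6).

A term of the double sum in the expansion vanishes when the two labels agree. Otherwise it is at most $C|y-y'|^{-4}$, by the mean value theorem. By (6), the double sum is at most $C|\Gamma|/R$ in absolute value.

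In the single sum, decompose $Y-X^{\sigma(y)}$ into tiles $x$. There are three contributions.

- **Tiles of $\Gamma$.** They contribute at most $C|\Gamma|\sum_{|h|>R/2}|h|^{-3}\le C|\Gamma|/R$.
- **The measures $X_x^{\sigma(x)}-X_x^{\sigma(y)}$, for $x\notin\Gamma$.** They have zero total mass, so each contributes at most $C|x-y|^{-4}$. Their sum is bounded by (6).
- **The measures $Y_x-X_x^{\sigma(x)}$, for $x\in S\setminus\Gamma$.** They consist of dipoles of length at most $d_x$, which stay away from the tile edges. Each contributes at most $Cd_x|x-y|^{-4}$.

In the third contribution, the pairs with $|x-y|>\ell$ give at most

$$C\ell^{-2}\sum_{x\in S}d_x\le\tfrac{c_0}2E_t+CR^2\ell^{-4}|\Gamma| .$$

If $|x-y|\le\ell$, then $y$ is good and $\delta_y$ also consists of dipoles, so the bound improves to $Cd_xd_y|x-y|^{-4}$. Both tiles then lie in $S_{t+\ell}\setminus S_{t-\ell}$, and these pairs give at most $C(E_{t+\ell}-E_{t-\ell})$. Since $R^{-1}+R^2\ell^{-4}\le17/n^2$, the first claim follows.

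For the second, put $e_j=E_{2n^3+(2j-1)n^2}$ and $q=C_1/(C_1+c_0/4)<1$. Then

$$G_j=\tfrac{c_0}4e_j+(C_1+\tfrac{c_0}4)(e_j-qe_{j+1})-C|\Gamma|/n^2 .$$

Average with weights proportional to $q^j$. The middle terms telescope and leave at least $-Cq^ne_n\ge-Cq^nn^6|\Gamma|$. Finally, $e_j\ge\sum_{x\in\Gamma}d_x^2$, which gives (5). ∎

## Quantum and thermal fluctuations

We prove Theorem 2 for $\beta=1/T<\infty$. The case $T=0$ follows by taking the limit at fixed $L$. Define

$$\varphi_x=\tfrac\pi2\max(0,\,2d_x/\eta-1),\qquad s_x=\sin\varphi_x,\qquad c_x=\cos\varphi_x .$$

A tile is good if $c_x>0$, it has $d_x>\eta/2$ if $s_x>0$, and $s_x=1$ on bad tiles. The function $d_x$ is 1-Lipschitz in the particle coordinates, so $|\nabla\varphi_x|\le\pi/\eta$.

Fix a finite connected set of tiles $A$. Put $N=\sum_{x\in A}s_x^2$ and $\gamma=c_0\eta^2/16$. We first prove

$$\operatorname{Tr}e^{-\beta(H-\gamma N)}\le e^{\beta\gamma|A|/4}\,Z.\tag{7}$$

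**Locating the cluster.** The IMS formula states that, as quadratic forms,

$$H=s_xHs_x+c_xHc_x-\varepsilon^2|\nabla\varphi_x|^2 .$$

Start with $\Gamma=A$. Apply the formula, in a fixed order, to each unexamined tile outside $A$ within distance $R$ of the current $\Gamma$. On the branch $s_x$, add $x$ to $\Gamma$. On the branch $c_x$, leave it out.

Tiles far from $\Lambda$ have $s_x=0$, so this gives a finite tree. Its leaves carry the functions

$$\chi_\Gamma=\prod_{x\in\Gamma\setminus A}s_x\prod_{x\in S_R\setminus\Gamma}c_x,\qquad\sum_\Gamma\chi_\Gamma^2=1 .$$

The localisation error on a leaf is at most $C\varepsilon^2R^2|\Gamma|$, because only examined tiles contribute to it.

Split each open set $\{\chi_\Gamma>0\}$ further according to the phases on $S_R\setminus\Gamma$. These phases are locally constant, so the splitting costs no energy. Call the resulting sets $\Omega$. At most $6^{(2R+1)^2k}$ of them have $|\Gamma|=k$.

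The map $\psi\mapsto(\chi_\Gamma\psi)_\Gamma$ is an isometry. By the min–max principle,

$$\operatorname{Tr}e^{-\beta(H-\gamma N)}\le\sum_\Omega e^{C\beta\varepsilon^2R^2|\Gamma|}\operatorname{Tr}_\Omega e^{-\beta(H-\gamma N)},\tag{8}$$

where $\operatorname{Tr}_\Omega$ imposes Dirichlet conditions on the boundary of $\Omega$.

**Erasing it.** Fix $\Omega$ and $j$. The labels are then fixed, so $X'$ depends only on the particles outside $S=S_{t_j}$. No particle is close to the edge of $S$, because the tiles on both sides are good.

Factor the Fock space into the parts inside and outside $S$. The Lemma gives $H-G_j\ge K+h$ on wave functions supported in $\Omega$, with the following two operators.

- $K$ is the kinetic energy in $S\cap\Lambda$, with Neumann conditions on each tile and at most $M$ particles per tile.
- $h$ acts on the hard-core particles in $\Lambda\setminus S$. It is their Dirichlet kinetic energy plus $U(X')$.

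The one-particle Neumann heat trace of a tile is at most $C(1+T/\varepsilon^2)$. For $T\le1$ and small $\varepsilon$, it follows that $\operatorname{Tr}e^{-\beta K}\le\varepsilon^{-C|S|}$.

To bound $h$, map a wave function of the outside particles into the full Fock space. Translate the components as in the Construction. Then add one particle at each new site in $\Lambda$, in a fixed smooth orbital of radius $\varepsilon^{2/3}$.

The supports are disjoint, so this map is an isometry for either statistics. It respects the hard core. Each new particle has kinetic energy $C\varepsilon^{2/3}$. Its spread changes the potential energy by at most $C\varepsilon^{2/3}$, since the force on it is bounded. The min–max principle gives $\operatorname{Tr}e^{-\beta h}\le e^{C\beta\varepsilon^{2/3}|S|}Z$.

Combining the two bounds, with $\kappa=\varepsilon^{2/3}+T\log(1/\varepsilon)$,

$$\operatorname{Tr}_\Omega e^{-\beta(H-G_j)}\le e^{C\beta\kappa R^2|\Gamma|}Z .$$

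The logarithm of the left side is convex in the potential, so the same bound holds with $\bar G$ in place of $G_j$.

On $\Omega$, inequality (5) gives $\bar G\ge\gamma N+\gamma|\Gamma\setminus A|-\theta_n|\Gamma|$. Insert this in (8) and count the sets $\Omega$:

$$\operatorname{Tr}e^{-\beta(H-\gamma N)}\le Z\sum_{k\ge0}\exp\Big(-\beta\gamma k+\beta(\theta_n+C\kappa R^2)(|A|+k)\Big).$$

Choose $n$, and then $\delta$, so that $\theta_n+C\kappa R^2\le\gamma/8$ and $\beta\gamma\ge8$. The sum is then at most $2e^{\beta\gamma|A|/8}\le e^{\beta\gamma|A|/4}$, which proves (7).

**From energy to probability.** Each particle affects at most 25 tiles, so $|\nabla N|^2\le C_2|A|$. Set

$$\tau=\min\Big(\beta,\frac1{2\varepsilon\sqrt{\gamma C_2}}\Big),\qquad H'=H-\gamma N-\frac{\gamma|A|}4,\qquad\mathcal U(t)=e^{t\gamma N}e^{-tH}.$$

For $\psi_t=\mathcal U(t)\psi$ and $0<t\le\tau$, the Agmon identity gives

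$$\frac d{dt}\|\psi_t\|^2=-2\big\langle\psi_t,\big(H-\gamma N-\varepsilon^2t^2\gamma^2|\nabla N|^2\big)\psi_t\big\rangle\le-2\langle\psi_t,H'\psi_t\rangle .$$

The same calculation applies on the $k$-th antisymmetric tensor power of the Hilbert space. Hence the product of the $k$ largest singular values of $\mathcal U(\tau)$ is at most $\exp(-\tau\sum_{i\le k}E'_i)$, where $E'_1\le E'_2\le\dots$ are the eigenvalues of $H'$.

Domination of all such products implies domination of sums of powers [20]. In terms of Schatten norms, and using (7),

$$\|\mathcal U(\tau)\|_{\beta/\tau}^{\beta/\tau}\le\operatorname{Tr}e^{-\beta H'}\le e^{\beta\gamma|A|/2}Z .$$

Hölder's inequality for traces now gives

$$\operatorname{Tr}\big(e^{\tau\gamma N}e^{-\beta H}\big)\le\|\mathcal U(\tau)\|_{\beta/\tau}\,Z^{1-\tau/\beta}\le e^{\tau\gamma|A|/2}Z .$$

If every tile of $A$ is bad, then $N=|A|$. Markov's inequality therefore yields

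$$\operatorname{Prob}(\text{all tiles of }A\text{ are bad})\le e^{-\tau\gamma|A|/2}.\tag{9}$$

**Counting contours.** Tiles far from $\Lambda$ are good with phase 1. If $x$ is good with another phase, its connected component of good tiles is finite. The outer boundary of that component is a connected set of bad tiles surrounding $x$.

So if $x$ is not good with phase 1, some connected set of $k\ge1$ bad tiles contains or surrounds it. There are at most $C^k$ such sets. Summing (9) over them gives $Ce^{-\tau\gamma/2}$ once $\delta$ is small. Since $\tau\ge c/\max(\varepsilon,T)$, Theorem 2 follows. ∎

## Triangular potentials of arbitrary depth

Write $U_{W_0,\mu}$ to display the parameters. We prove Theorem 3 by interpolating between a deep lattice and no lattice.

**A deep lattice.** We use Baernstein's theorem [21]: for every $\lambda>0$, the function $\Theta_\lambda(k)=\sum_{h\in\mathbb L}e^{-\lambda|h|^2+ik\cdot h}$ attains its minimum at the zone corners $\pm K$.

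Let $s(k)=1+e^{ik\cdot\mathbf e_1}+e^{ik\cdot\mathbf e_2}$, where $0,\mathbf e_1,\mathbf e_2$ span an elementary triangle. Then $|s(k)|$ is comparable to the distance from $k$ to $\pm K$, modulo the reciprocal lattice. For large $\lambda$,

$$\Theta_\lambda=1+e^{-\lambda}(|s|^2-3)+O(e^{-3\lambda})$$

in the $C^2$ norm. By symmetry, the remainder has equal values and zero gradient at $\pm K$. Thus $\Theta_\lambda(k)-\Theta_\lambda(K)\ge\frac12e^{-\lambda}|s|^2$ for large $\lambda$. Integrating against $\lambda^{1/2}d\lambda$ gives $\hat v(k)-\hat v(K)\ge c|s(k)|^2$, where $\hat v$ is the Fourier transform of $v$ on $\mathbb L$.

Take $\mu_1=\frac13[\hat v(0)-\hat v(K)]+\frac12\hat v(K)$ and a large depth $W_1\ge W_0$. Remove every particle at which $W\ge\mu_1+1$; each removal gains at least 1. The remaining particles lie within $r_c/3$ of distinct sites. They define occupations $n_p$ and displacements $u_p$.

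The occupations $n^0$ of a phase satisfy $v*n^0-\mu_1=\hat v(K)(n^0-\frac12)$. As in (2), the energy difference at $u=0$ is

$$\tfrac12\int\big[\hat v(k)-\hat v(K)\big]|\widehat{\delta n}|^2\ge c\,\mathcal D,\qquad\mathcal D=\sum_\triangle\big(n(\triangle)-1\big)^2=2\int|s|^2|\widehat{\delta n}|^2 ,$$

where $n(\triangle)$ counts the particles on an elementary triangle.

By symmetry, no phase exerts a force on any site of $\mathbb L$. The force $f=\nabla v*\delta n$ therefore has a Lipschitz symbol that vanishes at $\pm K$, and $\sum|f_p|^2\le C\mathcal D$. Taylor's formula gives

$$U(Y)-U(X^\sigma)\ge c\,\mathcal D-\sum|f_p||u_p|+(bW_1-C)\sum|u_p|^2\ge c'\Big(\mathcal D+\sum|u_p|^2\Big)$$

for large $W_1$. Where every triangle holds one particle, sites facing each other across an edge have equal occupations, so the pattern is one of the three phases. Hence (P) holds for $U_{W_1,\mu_1}$.

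**No lattice.** Universal optimality [16] includes the following statement. Among periodic planar configurations of a given density, the triangular lattice minimises the $r^{-3}$ energy per particle.

Let $\nu_0$ and $e_*$ be the density and the interaction energy per particle of $X^\sigma$. By scaling, a periodic configuration of density $\nu$ has interaction energy per area at least

$$e_*\nu_0(\nu/\nu_0)^{5/2}\ge e_*\nu_0+\tfrac52e_*(\nu-\nu_0).$$

With $\mu_*=\frac52e_*$, the phase $X^\sigma$ thus minimises $U_{0,\mu_*}$ per area among periodic configurations. Repeat a finite perturbation $Y$ of $X^\sigma$ periodically, and let the period tend to infinity. The interaction between the copies vanishes, and we obtain $U_{0,\mu_*}(Y)-U_{0,\mu_*}(X^\sigma)\ge0$.

**Interpolation.** Put $\theta=W_0/W_1$ and $\mu=(1-\theta)\mu_*+\theta\mu_1$. Then

$$U_{W_0,\mu}=(1-\theta)\,U_{0,\mu_*}+\theta\,U_{W_1,\mu_1}.$$

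So (P) holds at depth $W_0$, with $c_0$ multiplied by $\theta$. By the first observation it persists on an open interval around $\mu$. ∎
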